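\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Emb{\operatorname{Emb}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\dv{\operatorname{div}}
\newcommand\dd{\mathbf d}
\newcommand\ii{\mathbf i}
\newcommand\J{\mathbf J}
\newcommand\X{\mathfrak X}
\newcommand\F{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\W{\mathcal W}

\title{One short proof for the dual pairs of fluid dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single short proof of the two dual pair theorems of Gay-Balmaz and Vizman, for the ideal fluid and for the $n$-dimensional Camassa-Holm (EPDiff) equation. Both are obtained in the strong form: the orbits of the two actions are symplectic orthogonals of each other. The four infinitesimal transitivity statements involved all follow from one decomposition of $1$-forms along a map into a vector bundle, which is checked in a chart with the Leibniz rule.
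\end{abstract}

\tableofcontents

\section{Introduction}

Two Poisson maps $\J_L$ and $\J_R$ defined on the same symplectic manifold form a \emph{dual pair}, in the sense of Weinstein \cite{We83}, when each of $\ker T\J_L$ and $\ker T\J_R$ is the symplectic orthogonal of the other. In finite dimensions this can often be checked by counting dimensions. No such count is available for the two basic examples coming from fluid dynamics, which we now recall.

The first is due to Marsden and Weinstein \cite{MaWe83} and describes Clebsch variables for the Euler equations. Given a compact $k$-dimensional manifold $S$ with volume form $\mu$ and a symplectic manifold $M$, Hamiltonian vector fields on $M$ and exact divergence free vector fields on $S$ act on the space of embeddings $\Emb(S,M)$. After central extension of both Lie algebras, the momentum maps are
\begin{equation}\label{euler}
\F(M)^*\stackrel{\J_L}{\longleftarrow}\Emb(S,M)\stackrel{\J_R}{\longrightarrow}\big(\Omega^{k-2}(S)/\dd\Omega^{k-3}(S)\big)^*.
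\end{equation}

The second is due to Holm and Marsden \cite{HoMa04} and describes singular solutions of the EPDiff equation. Here $M$ is any manifold, and $\Diff(M)$ and $\Diff(S)$ act by cotangent lift on the space $T^*\Emb(S,M)^\times$ of nowhere vanishing $1$-form densities along embeddings. The momentum maps are
\begin{equation}\label{epdiff}
\X(M)^*\stackrel{\J_L}{\longleftarrow}T^*\Emb(S,M)^\times\stackrel{\J_R}{\longrightarrow}\X(S)^*.
\end{equation}

Gay-Balmaz and Vizman proved that \eqref{euler} is a dual pair when $H^1(S)=0$, and that \eqref{epdiff} is always a dual pair \cite[Theorems 4.5 and 5.6]{GBV12}. They showed in fact that each action is infinitesimally transitive on the level sets of the other momentum map. This stronger form is the one used in later work \cite{GBV19,HV24}, and it is the one we prove. It consists of four statements, for which \cite{GBV12} gives four arguments: the construction of a Hamiltonian on a tubular neighborhood, a tangency argument with bump functions, a comparison of distributional momenta, and isotopy extension followed by the integration of a time dependent vector field.

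The two arguments for the ideal fluid have a shorter counterpart, or are recalled, in \cite[Section 3]{GBV19}, which still relies on the tubular neighborhood lemma of \cite{GBV12}. It was observed in \cite[Section 3]{GBV15} that one transitivity statement per pair suffices for the condition on the kernels. An example in the same paper shows that the second statement does not follow from the first in general. The work closest to ours is the dual pair for the contact group of Haller and Vizman \cite{HV22}, from which we take the description in terms of weighted embeddings and fiberwise linear functions.

Our simplification is to prove one spanning statement, Lemma \ref{key}, in place of the four transitivity statements. It concerns an arbitrary vector bundle $F\to M$ and involves no symplectic form. Both orthogonality relations follow from it in a few lines. The bundle $F=M\times\mathbb R$ then gives the ideal fluid, and $F=T^*M$ gives EPDiff. We use no tubular neighborhoods, flows, currents or hat calculus, and no result of the papers above. In particular the statements on group orbits in \cite[Propositions 5.2 and 5.5]{GBV12}, which are steps of the original proof, are neither needed nor reproved.

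Two ingredients of Lemma \ref{key} are borrowed. Multiplying a function that vanishes on the submanifold by a section that pairs nontrivially with the momentum is the device of \cite[Lemma 5.4]{GBV12}, for which Haller is thanked there; see also \cite[proof of Proposition 3]{HV04}. The projection $\tau$ below comes from the usual principal connection on $\Emb(S,M)$, which is used for another purpose in \cite[Section 2.4]{HV24}.

\paragraph{Plan and results of the paper.} Section \ref{s2} fixes definitions. Section \ref{s3} contains the decomposition and the resulting duality. The theorems for the ideal fluid and for EPDiff are deduced in Sections \ref{s4} and \ref{s5}.

\section{Dual pairs and orthogonal orbits}\label{s2}

This section states the property to be proved and our conventions.

Suppose that two Lie algebras act on a weak symplectic manifold $(\mathcal M,\Omega)$ with infinitesimally equivariant, hence formally Poisson, momentum maps $\J_L$ and $\J_R$. At a given point of $\mathcal M$, let $A$ and $B$ be the spaces of values of the infinitesimal generators of the left and of the right action. The defining relation $\dd\langle\J,\xi\rangle=\ii_{\xi_{\mathcal M}}\Omega$ of a momentum map gives
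\[
\ker T\J_L=A^\Omega,\qquad \ker T\J_R=B^\Omega,
\]
where the superscript denotes the symplectic orthogonal. The actions are called \emph{mutually completely orthogonal} \cite{LM87} if, at every point,
\begin{equation}\label{mco}
A^\Omega=B\qquad\text{and}\qquad B^\Omega=A.
\end{equation}
These are the two infinitesimal transitivity statements $\ker T\J_L=B$ and $\ker T\J_R=A$. They imply
\[
(\ker T\J_L)^\Omega=B^\Omega=\ker T\J_R,\qquad(\ker T\J_R)^\Omega=A^\Omega=\ker T\J_L,
\]
which is the definition of a \emph{dual pair} in infinite dimensions \cite{GBV12}.

\paragraph{Conventions.} Manifolds have no boundary, maps are smooth, and $\F(M)$ is the space of real functions on $M$. The manifold $S$ is compact, of dimension $k$, with volume form $\mu$. Forms of negative degree are zero. The divergence of $Z\in\X(S)$ is defined by $\dd\ii_Z\mu=(\dv Z)\mu$, so that by Stokes' theorem
\begin{equation}\label{stokes}
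\int_S\big(\dd u(Z)+u\dv Z\big)\mu=0\qquad\text{for all }u\in\F(S).
\end{equation}
Sections of a vector bundle over $S$ and of its dual are paired by
\[
\langle\beta,V\rangle=\int_S\beta(V)\mu .
\]
This pairing is nondegenerate, as one sees by pairing a section with its dual for a fiber metric. The annihilator of a subspace is denoted by a superscript $\circ$.

\section{A decomposition along weighted embeddings}\label{s3}

In this section we prove the duality on which both theorems rest.

Let $\pi:F\to M$ be a vector bundle with Euler vector field $E$. Let $P:S\to F$ be a \emph{nowhere vanishing} map such that $Q=\pi\circ P$ is an \emph{embedding}. For $Z\in\X(S)$ put
\[
\zeta_Z=TP\circ Z+(\dv Z)\,E\circ P .
\]
This is the variation of $P$ when the $F$-valued density $P\mu$ is reparametrized along $Z$. We consider the spaces
\begin{align*}
\A&=\{\dd\ell\circ P:\ \ell\in\F(F)\text{ fiberwise linear}\}\subset\Gamma(P^*T^*F),\\
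\B&=\{\zeta_Z:\ Z\in\X(S)\}\subset\Gamma(P^*TF).
\end{align*}
Choose a bundle map $r:Q^*TM\to TS$ with $r\circ TQ=\mathrm{id}$, for instance an orthogonal projection, and set $\tau=r\circ T\pi:P^*TF\to TS$. Since $E$ is vertical,
\begin{equation}\label{tau}
\tau(\zeta_Z)=Z .
\end{equation}

\begin{lemma}\label{key}
Every $\beta\in\Gamma(P^*T^*F)$ can be written as
\[
\beta=\dd\ell\circ P+\lambda\circ\tau,
\]
with $\ell$ a fiberwise linear function on $F$ and $\lambda\in\Omega^1(S)$.
\end{lemma}

\begin{proof}
The sections of this form make up a vector space $\W$. Identify $S$ with $Q(S)$. Each point of $S$ lies in a chart $U\cong\mathbb R^k\times\mathbb R^{\dim M-k}$ of $M$, with coordinates $(x^i,y^j)$, such that $S\cap U=\{y=0\}$. Since $P$ does not vanish, we can take $U$ so small that $F|_U$ has linear fiber coordinates $p_a$ with $p_1\circ P$ nowhere zero on $S\cap U$.

By a partition of unity on $S$, we may assume that $\beta$ has compact support in such a set $S\cap U$. Then $\beta$ is a sum of terms of three kinds,
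\[
u\,\dd y^j,\qquad u\,\dd x^i,\qquad u\,\dd p_a,
\]
where $u$ has compact support in $S\cap U$ and all forms are evaluated along $P$. Extend $u$ to a function with compact support in $U$, using a cutoff in $y$. Then $uy^jp_1$ and $up_a$, extended by zero, are fiberwise linear functions on $F$. We treat the three kinds in turn.
\begin{enumerate}
\item Along $P$ we have $y^j=0$, so $\dd(uy^jp_1)=up_1\,\dd y^j$. Replacing $u$ by $u/(p_1\circ P)$ shows that $u\,\dd y^j\in\W$.
\item Let $\lambda\in\Omega^1(S)$ be the restriction of $u\,\dd x^i$ to $TS$. The form $u\,\dd x^i-\lambda\circ\tau$ vanishes on all the vectors $\partial_x$ and $\partial_p$, because $\tau(\partial_x)=\partial_x$ and $\tau(\partial_p)=0$. It is therefore a sum of terms of the first kind, and $u\,\dd x^i\in\W$.
\item The form $u\,\dd p_a-\dd(up_a)=-p_a\,\dd u$ is a sum of terms of the first two kinds, so $u\,\dd p_a\in\W$.\qedhere
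\end{enumerate}
\end{proof}

\begin{proposition}\label{dual}
We have $\A^\circ=\B$ and $\B^\circ=\A$.
\end{proposition}

\begin{proof}
A fiberwise linear function satisfies $\dd\ell(E)=\ell$. Hence $\langle\dd\ell\circ P,\zeta_Z\rangle$ is the integral \eqref{stokes} with $u=\ell\circ P$, and $\A$ and $\B$ annihilate each other.

Let $V\in\A^\circ$ and put $Z=\tau(V)$. Then $V-\zeta_Z$ is annihilated by $\A$ and, by \eqref{tau}, by every $\lambda\circ\tau$. By Lemma \ref{key} it is annihilated by every $\beta$, so $V=\zeta_Z\in\B$.

Let $\beta\in\B^\circ$ and decompose it as in Lemma \ref{key}. By \eqref{tau} we have $0=\langle\beta,\zeta_Z\rangle=\langle\lambda,Z\rangle$ for all $Z\in\X(S)$. Thus $\lambda=0$ and $\beta\in\A$.
\end{proof}

\section{Dual pair for the ideal fluid}\label{s4}

We now apply Proposition \ref{dual} to the trivial line bundle.

Let $(M,\omega)$ be a symplectic manifold. The symplectic form on $\Emb(S,M)$ is
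\[
\bar\omega(V,W)=\int_S\omega(V,W)\mu,\qquad V,W\in T_f\Emb(S,M)=\Gamma(f^*TM).
\]
For $h\in\F(M)$ and $\alpha\in\Omega^{k-2}(S)$, define $X_h\in\X(M)$ and $X_\alpha\in\X(S)$ by $\ii_{X_h}\omega=\dd h$ and $\ii_{X_\alpha}\mu=\dd\alpha$. The generators of the two actions at $f$ form the spaces
\[
A=\{X_h\circ f:\ h\in\F(M)\},\qquad B=\{Tf\circ X_\alpha:\ \alpha\in\Omega^{k-2}(S)\}.
\]
Write $\gamma_V=\omega(V,Tf\,\cdot\,)\in\Omega^1(S)$. Since $\gamma_V(X_\alpha)\mu=\gamma_V\wedge\dd\alpha$, the definitions and Stokes' theorem give
\begin{equation}\label{pairings}
\bar\omega(X_h\circ f,V)=\int_S\dd h(V)\mu,\qquad
\bar\omega(Tf\circ X_\alpha,V)=-\int_S\dd\gamma_V\wedge\alpha .
\end{equation}
The derivative of $f\mapsto f^*\omega$ in the direction $V$ is $\dd\gamma_V$. So \eqref{pairings} says that the two legs of \eqref{euler},
\[
\langle\J_L(f),h\rangle=\int_S(h\circ f)\mu,\qquad
\langle\J_R(f),[\alpha]\rangle=-\int_Sf^*\omega\wedge\alpha,
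\]
are momentum maps. They are equivariant, being given by $f_*\mu$ and $-f^*\omega$.

\begin{theorem}\label{thm-euler}
If $H^1(S)=0$, then the two actions on $(\Emb(S,M),\bar\omega)$ are mutually completely orthogonal. In particular \eqref{euler} is a dual pair.
\end{theorem}

\begin{proof}
Take $F=M\times\mathbb R$ and $P=(f,1)$. The fiberwise linear functions are $(x,t)\mapsto t\,h(x)$, so
\[
\A=\{(\dd h\circ f,\ h\circ f):h\in\F(M)\},\qquad
\B=\{(Tf\circ Z,\ \dv Z):Z\in\X(S)\}.
\]

By \eqref{pairings}, $V\in A^{\bar\omega}$ if and only if $(V,0)\in\A^\circ=\B$. This means that $V=Tf\circ Z$ with $\ii_Z\mu$ closed. Poincar\'e duality for the compact oriented manifold $S$ gives $H^{k-1}(S)\cong H^1(S)^*=0$ \cite[\S5]{BT82}, so $\ii_Z\mu$ is closed exactly when it is exact. Hence $A^{\bar\omega}=B$.

This also gives $A\subset B^{\bar\omega}$. Conversely, let $V\in B^{\bar\omega}$. By \eqref{pairings} the form $\gamma_V$ is closed, so $\gamma_V=\dd u$ for some $u\in\F(S)$. Now \eqref{stokes} says that $(\ii_V\omega,u)\in\B^\circ=\A$. Thus $\ii_V\omega=\dd h\circ f$ for some $h$, that is, $V=X_h\circ f\in A$.
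\end{proof}

\begin{remark}[Variants]
Cutting off $h$ away from $f(S)$ does not change $X_h\circ f$, and central extensions do not change $A$ or $B$. The theorem therefore also covers the two versions for exact $\omega$ in \cite[Remark 4.6]{GBV12}.
\end{remark}

\section{Dual pair for the Camassa-Holm equation}\label{s5}

For the cotangent bundle, Proposition \ref{dual} is already the desired theorem. It remains only to match the notation.

Let $M$ be any manifold and $F=T^*M$, with Liouville form $\theta$ and symplectic form $\omega=-\dd\theta$. The points of $T^*\Emb(S,M)^\times$ are the densities $P\mu$, with $P:S\to T^*M$ as in Section \ref{s3}. The tangent space at $P\mu$ is thus $\Gamma(P^*TF)$. The canonical $1$-form is $V\mapsto\int_SP(T\pi\circ V)\mu=\int_S\theta(V)\mu$. Differentiating under the integral sign, we find the canonical symplectic form
\begin{equation}\label{Om}
\Omega(V,W)=\int_S\omega(V,W)\mu=\langle\ii_V\omega,W\rangle .
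\end{equation}
The legs of \eqref{epdiff} are the equivariant momentum maps of the cotangent lifted actions,
\[
\langle\J_L(P\mu),X\rangle=\int_SP(X\circ Q)\mu,\qquad
\langle\J_R(P\mu),Z\rangle=\int_SP(TQ\circ Z)\mu .
\]

\begin{theorem}\label{thm-epdiff}
The actions of $\X(M)$ and $\X(S)$ on $(T^*\Emb(S,M)^\times,\Omega)$ are mutually completely orthogonal. In particular \eqref{epdiff} is a dual pair.
\end{theorem}

\begin{proof}
A diffeomorphism of $M$ acts by composing $P$ with its cotangent lift. The cotangent lift of $X\in\X(M)$ is the Hamiltonian vector field of the function $p\mapsto p(X)$ on $T^*M$ \cite[\S12.1]{MaRa99}, and every fiberwise linear function has this form. So the isomorphism $V\mapsto\ii_V\omega$ from $\Gamma(P^*TF)$ to $\Gamma(P^*T^*F)$ maps $A$ onto $\A$.

A diffeomorphism $\psi$ of $S$ near the identity sends $P\mu$ to $(P\circ\psi)\psi^*\mu$. The generator of $Z\in\X(S)$ is therefore $\zeta_Z$, and $B=\B$.

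By \eqref{Om}, the equalities $\A^\circ=\B$ and $\B^\circ=\A$ of Proposition \ref{dual} now read $A^\Omega=B$ and $B^\Omega=A$.
\end{proof}

\begin{remark}[Supports and orientation]
The functions $\ell$ built in Lemma \ref{key} vanish over the complement of a compact subset of $M$, so $\X(M)$ may be replaced by the compactly supported vector fields. If $S$ is not orientable, Sections \ref{s3} and \ref{s5} hold with $\mu$ a positive density.
\end{remark}

\begin{remark}[The contact group]
Let $\xi$ be a contact structure on $M$ and let $F\subset T^*M$ be the line bundle annihilating $\xi$. The complement of the zero section in $F$ is symplectic, and the lifts of contact vector fields are the Hamiltonian vector fields of the fiberwise linear functions. The proof of Theorem \ref{thm-epdiff} applies unchanged and gives the EPContact dual pair of \cite[Theorem 2.6]{HV22}.
\end{remark}

{\footnotesize
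\begin{thebibliography}{99}

\bibitem{BT82} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{GBV12} F. Gay-Balmaz and C. Vizman, Dual pairs in fluid dynamics, \emph{Ann. Global Anal. Geom.} \textbf{41} (2012), 1--24. arXiv:1007.1347.

\bibitem{GBV15} F. Gay-Balmaz and C. Vizman, A dual pair for free boundary fluids, \emph{Int. J. Geom. Methods Mod. Phys.} \textbf{12} (2015), 1550068. arXiv:1402.1516.

\bibitem{GBV19} F. Gay-Balmaz and C. Vizman, Isotropic submanifolds and coadjoint orbits of the Hamiltonian group, \emph{J. Symplectic Geom.} \textbf{17} (2019). arXiv:1606.07994.

\bibitem{HV04} S. Haller and C. Vizman, Non-linear Grassmannians as coadjoint orbits, \emph{Math. Ann.} \textbf{329} (2004), 771--785.

\bibitem{HV22} S. Haller and C. Vizman, A dual pair for the contact group, \emph{Math. Z.} \textbf{301} (2022), 2937--2973. arXiv:1909.11014.

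\bibitem{HV24} S. Haller and C. Vizman, A dual pair for the group of volume preserving diffeomorphisms, arXiv:2405.10737.

\bibitem{HoMa04} D. D. Holm and J. E. Marsden, Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation, in \emph{The Breadth of Symplectic and Poisson Geometry}, Progr. Math. \textbf{232}, Birkh\"auser, 2004, 203--235.

\bibitem{LM87} P. Libermann and C.-M. Marle, \emph{Symplectic Geometry and Analytical Mechanics}, Reidel, 1987.

\bibitem{MaRa99} J. E. Marsden and T. S. Ratiu, \emph{Introduction to Mechanics and Symmetry}, second edition, Springer, 1999.

\bibitem{MaWe83} J. E. Marsden and A. Weinstein, Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids, \emph{Phys. D} \textbf{7} (1983), 305--323.

\bibitem{We83} A. Weinstein, The local structure of Poisson manifolds, \emph{J. Differential Geom.} \textbf{18} (1983), 523--557.

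\end{thebibliography}
}

\end{document}
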